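\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\RM}{\mathrm{M}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
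\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Wildly ramified unitary local models for special parahorics.
A proof by Pl\"ucker coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Yang's theorem on the local models of wildly
ramified unitary similitude groups of odd dimension $n\geq 3$, for signature
$(n-1,1)$ and special parahoric level. We read off the two local models from
the Pl\"ucker coordinates of their generic fibers. One is the projective space
$\BP^{n-1}$, and the other is a hypersurface of degree two in the weighted
projective space $\BP(1,\ldots,1,2)$. Their geometric properties and Yang's
affine charts follow directly. A single computation covers both levels and
both types of ramification.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

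\section{Introduction}

Local models turn questions about singularities of integral models of Shimura
varieties into questions of linear algebra. In the PEL case they go back to
Rapoport and Zink \cite{RZ}. For ramified unitary groups, Pappas \cite{Pappas}
found that the schemes of \cite{RZ} can fail to be flat, and one works instead
with the closure of the generic fiber, see \cite{PR}. The difficulty is then
to determine this closure. The group-theoretic methods of \cite{PZ,FHLR} apply
to most groups, but they leave out ramified odd unitary groups in residue
characteristic two. Yang \cite{Yang} treated these groups for signature
$(n-1,1)$ and special parahoric level. The purpose of this paper is to give a
simpler proof of the main theorem of \cite{Yang}.

Let $F/F_0$ be a ramified quadratic extension of finite extensions of $\BQ_2$,
with conjugation $a\mapsto\ol a$. As in \cite{Yang}, we fix a uniformizer
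$\pi$ of $F$ whose trace $t\coloneqq\pi+\ol\pi$ is of one of two types, and we
define $\lambda\in F$ accordingly:
\begin{enumerate}
\item[(R-U)] $t$ divides $2$ in $\CO_{F_0}$, and $\lambda\coloneqq\ol\pi/t$;
\item[(R-P)] $t=0$, and $\lambda\coloneqq 1/2$.
\end{enumerate}
Let $n=2m+1\geq3$ and write $i^\vee\coloneqq n+1-i$. Let $(V,h)$ be the
hermitian space over $F$ with basis $e_1,\ldots,e_n$ and
$h(e_i,e_j)=\delta_{i^\vee j}$. Consider the lattices
\begin{equation}\label{eq-lattices}
\begin{aligned}
\Lambda_{\{0\}}&\coloneqq\CO_F\langle e_1,\ldots,e_m,e_{m+1},
   \lambda e_{m+2},\ldots,\lambda e_n\rangle,\\
\Lambda_{\{m\}}&\coloneqq\CO_F\langle \pi^{-1}e_1,\ldots,\pi^{-1}e_m,e_{m+1},
   \lambda e_{m+2},\ldots,\lambda e_n\rangle.
\end{aligned}
\end{equation}
By \cite[Theorem 1.1]{Yang}, their stabilizers represent the two conjugacy
classes of special parahoric subgroups of $\GU(V,h)$; we need this only as
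motivation. For $I=\{0\}$ or $\{m\}$, the naive local model $\RM_I^\naive$ is
a closed subscheme of the Grassmannian of rank $n$ direct summands of
$\Lambda_I\otimes_{\CO_{F_0}}\CO_F$, and the local model $\RM_I^\loc$ is the
scheme-theoretic closure of its generic fiber. The definitions are recalled in
\S\ref{sec-models}. The theorem in question is the following.

\begin{thm}[{Yang \cite[Theorem 1.2]{Yang}}]\label{thm-main}
For $I=\{0\}$ and for $I=\{m\}$, the $\CO_F$-scheme $\RM_I^\loc$ is flat and
projective of relative dimension $n-1$, and its special fiber is geometrically
integral. In addition:
\begin{enumerate}
\item $\RM^\loc_{\{0\}}$ is normal and Cohen-Macaulay, and its non-smooth
locus over $\CO_F$ is one closed point of the special fiber.
\item $\RM^\loc_{\{m\}}$ is smooth over $\CO_F$.
\end{enumerate}
\end{thm}

We deduce it from a global description of the two schemes.

\begin{thm}[Proposition \ref{prop-proj}]\label{thm-global}
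There are isomorphisms of $\CO_F$-schemes
\[
\RM^\loc_{\{0\}}\simeq
\Proj\frac{\CO_F[x_1,\ldots,x_n,w]}
{\bigl(x_{m+1}^2+\sum_{i=1}^m x_ix_{i^\vee}-\pi w\bigr)}
\qquad\text{and}\qquad
\RM^\loc_{\{m\}}\simeq\BP^{n-1}_{\CO_F},
\]
where $\deg x_i=1$ and $\deg w=2$.
\end{thm}

Here is the idea of the proof. The generic fiber is $\BP_F^{n-1}$. A general
point $[x]$ of it corresponds to the graph of a matrix of rank one, so its
non-zero Pl\"ucker coordinates are just $1$ and the entries of that matrix.
After clearing the denominator, these become one quadratic form $Q(x)$ and
scalar multiples of the monomials $x_ix_j$. The closure of the generic fiber
is the $\Proj$ of the $\CO_F$-algebra which they generate, and this algebra
can be recognized from the valuations of the scalars.

The proof in \cite{Yang} proceeds from the equations of $\RM_I^\naive$ instead.
In each of four cases it adds further conditions to the moduli problem,
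simplifies the resulting matrix equations on one affine chart, and determines
the flat closure there. To pass from this chart to the whole model, it
classifies the orbits of a smooth group scheme on the special fiber, using
normal forms of hermitian quadratic modules. We need no refined moduli
problem, no group action and no normal forms, and we use only definitions from
\cite{Yang}. The charts of \cite[Theorem 1.3]{Yang} come out as a consequence
(Proposition \ref{prop-charts}). The comparison with v-sheaves and the moduli
interpretation in \cite[Theorems 1.4 and 1.6]{Yang} are separate results,
which we do not revisit.

\begin{remark}
The local models characterized by Scholze and Weinstein \cite{SW} are now
known, for all groups, to exist and be normal \cite{AGLR,GL} and to be
Cohen-Macaulay \cite{CL,HSY}. These results rest on $p$-adic geometry and the
theory of affine Schubert varieties. To apply them to $\RM_I^\loc$, one must
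first identify the two kinds of models, and the identification in
\cite[\S8]{Yang} takes the normality of $\RM_I^\loc$ as an input.
\end{remark}

Several of our ingredients have precedents, mostly in odd residue
characteristic. The description of the generic fiber by eigenspaces is
standard, see \cite[\S1.5]{PR} and \cite[\S3.3]{Yang}. For a self-dual
lattice, Pappas \cite[\S4]{Pappas} described a chart by symmetric matrices of
rank at most one with prescribed trace. Kr\"amer \cite{Kramer} resolved its
singularity by adding a line to the moduli problem. The special fiber of her
model consists of $\BP^{n-1}$ and a $\BP^1$-bundle over a quadric, and this is
the closest earlier picture to the first isomorphism of
Theorem \ref{thm-global} that we know. Smoothness for $I=\{m\}$ in odd residue
characteristic is due to Richarz, see \cite[Proposition 4.16]{Arzdorf}.
Pl\"ucker coordinates also underlie the spin condition of \cite{PR} and its
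strengthening by Smithling \cite{Smithling}, where they serve to impose linear
equations; we use them as a parametrization. Finally, $\RM^\loc_{\{0\}}$ turns
out to be an instance of the classical degeneration of a projective variety to
the cone over a hyperplane section (see \cite{Pinkham}), the variety here
being the quadratic Veronese image of $\BP^{n-1}$.

The paper is organized as follows. In \S\ref{sec-models}, we define the models
and parametrize their generic fiber. We prove Theorem \ref{thm-global} in
\S\ref{sec-plucker} and Theorem \ref{thm-main} in \S\ref{sec-global}. In
\S\ref{sec-comparison}, which is not needed for these proofs, we recover
Yang's matrix equations.

\section{The unitary local models}\label{sec-models}

\subsection{Notations}
Let $k$ be the residue field of $F$. Vectors are columns, and $1_n$ is the
identity matrix. For a ring $A$ graded by $\BZ$ or $\BZ/2\BZ$, we write
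$A^\ev$ for its even part. We take $h$ to be linear in the first variable.
Fix $I=\{0\}$ or $\{m\}$, write $\Lambda\coloneqq\Lambda_I$, and set
\[
d\coloneqq\pi-\ol\pi,\qquad
\varpi\coloneqq\begin{cases}\pi&\text{if }I=\{0\},\\ 1&\text{if }I=\{m\}.\end{cases}
\]
Note that $0\neq d\in\pi\CO_F$.

Let $f_1,\ldots,f_n$ be the $\CO_F$-basis of $\Lambda$ listed in
\eqref{eq-lattices}, and let $H\coloneqq(h(f_i,f_j))_{i,j}$. This matrix is
anti-diagonal. With $\eta\coloneqq\varpi\ol\lambda/\pi$, its entries
$\eta_j\coloneqq H_{j,j^\vee}$ are
\[
\eta_1=\cdots=\eta_m=\eta,\qquad \eta_{m+1}=1,\qquad
\eta_{m+2}=\cdots=\eta_n=\ol\eta.
\]
For a vector of variables $x=(x_1,\ldots,x_n)^\tp$, define
\begin{equation}\label{eq-Q}
Q(x)\coloneqq x^\tp Hx=x_{m+1}^2+\tau\sum_{i=1}^m x_ix_{i^\vee},
\qquad\text{where }\tau\coloneqq\eta+\ol\eta.
\end{equation}
The type of $F/F_0$ enters the proof of Theorem \ref{thm-main} only through
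the next lemma.

\begin{lemma}\label{lem-units}
\begin{enumerate}
\item The element $d\eta_j/\varpi$ lies in $\CO_F$ for all $j$, and it is a
unit for $j\neq m+1$.
\item We have $\tau\in\CO_F$. If $I=\{0\}$, then $\tau=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $d\eta/\varpi=d\ol\lambda/\pi$ equals $(2/t)\pi-1$ in the
(R-U) case and $1$ in the (R-P) case, so it is a unit. The same holds for
$d\ol\eta/\varpi$, since $\eta$ and $\ol\eta$ have the same valuation. For
$j=m+1$, use $d\in\pi\CO_F$.

(2) If $I=\{0\}$, then $\tau=\ol\lambda+\lambda=1$. If $I=\{m\}$, then
$\eta=1/t$ and $\tau=2/t$ in the (R-U) case, while $\eta=1/(2\pi)$ and
$\tau=0$ in the (R-P) case.
\end{proof}

\subsection{Naive local models and local models}
Consider the $F_0$-bilinear forms on $V$
\[
\beta(\xi,\xi')\coloneqq\Tr_{F/F_0}h(\xi,\xi'),\qquad
\beta'(\xi,\xi')\coloneqq\beta(\xi,\ol\varpi^{-1}\xi').
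\]
Both are $\CO_{F_0}$-valued on $\Lambda$. Indeed,
$h(\Lambda,\Lambda)\subset\varpi d^{-1}\CO_F$ by Lemma \ref{lem-units}, and
$\Tr_{F/F_0}(a/d)=(a-\ol a)/d$ is integral for $a\in\CO_F=\CO_{F_0}[\pi]$.
For an $\CO_F$-algebra $R$, let
$\Lambda_R\coloneqq\Lambda\otimes_{\CO_{F_0}}R$. We regard it as an $R$-module
through the second factor, with the endomorphism $\Pi\coloneqq\pi\otimes1$.

\begin{defn}[{\cite[\S\S3.3--3.4]{Yang}}]\label{defn-models}
The \emph{naive local model} $\RM_I^\naive$ is the closed subscheme of the
Grassmannian $\Gr(n,\Lambda_{\CO_F})$ whose $R$-points are the direct summands
$\CF\subset\Lambda_R$ of rank $n$ such that
\begin{enumerate}
\item[(a)] $\Pi\CF\subset\CF$;
\item[(b)] $\det(T-\Pi\mid\CF)=(T-\pi)(T-\ol\pi)^{n-1}$;
\item[(c)] $\beta'(\CF,\CF)=0$;
\item[(d)] $\beta(\CF,\CF)=0$.
\end{enumerate}
The \emph{local model} $\RM_I^\loc$ is the scheme-theoretic closure of
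$\RM_I^\naive\otimes_{\CO_F}F$ in $\RM_I^\naive$, or equivalently in the
Grassmannian.
\end{defn}

\begin{remark}
In \cite{Yang}, the last two conditions are written in terms of
$s=\varepsilon^{-1}\beta$ and $\alpha=\ol\varpi/\varepsilon$, where
$\varepsilon=t$ in the (R-U) case and $\varepsilon=2$ in the (R-P) case.
Condition (4) there is isotropy for $s$, viewed as a form with values in
$\varepsilon^{-1}\CO_{F_0}$. This is (d). Condition (3) there says that the
map $\alpha^{-1}$ from $\Lambda$ to its $s$-dual lattice carries $\CF$ into
$\CF^\perp$. This is (c), because $s(\xi,\alpha^{-1}\xi')=\beta'(\xi,\xi')$.
\end{remark}

\subsection{The generic fiber}
The $f_i$ and the $\pi f_i$ form an $\CO_{F_0}$-basis of $\Lambda$. Hence, for
every $\CO_F$-algebra $R$, the elements
\begin{equation}\label{eq-basis}
f_1\otimes1,\ \ldots,\ f_n\otimes1,\quad
(\Pi-\pi)(f_1\otimes1),\ \ldots,\ (\Pi-\pi)(f_n\otimes1)
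\end{equation}
form an $R$-basis of $\Lambda_R$. We write $(u,v)\in R^n\oplus R^n$ for
coordinates in this basis.

\begin{lemma}\label{lem-generic}
There is an isomorphism $\BP_F^{n-1}\simeq\RM_I^\naive\otimes_{\CO_F}F$ which,
on the dense open subscheme $\Omega\coloneqq D_+(Q)\subset\BP^{n-1}_F$, sends
$[x]$ to the column span, in the basis \eqref{eq-basis}, of
\begin{equation}\label{eq-graph}
\begin{pmatrix}Z\\ 1_n\end{pmatrix},\qquad\text{where }
Z=\frac{d}{Q(x)}\,xx^\tp H.
\end{equation}
\end{lemma}
\begin{proof}
Let $R$ be an $F$-algebra. Consider the $R$-linear map
\[
\Lambda_R=V\otimes_{F_0}R\longrightarrow R^n\oplus R^n,\qquad
\Bigl(\sum_i a_if_i\Bigr)\otimes r\longmapsto(ra,r\ol a)\quad(a\in F^n).
\]
It turns $\Pi$ into multiplication by $(\pi,\ol\pi)$. It therefore sends the
vector with coordinates $(u,v)$ to $(u,u-dv)$, and so it is an isomorphism.
Since $\beta(\xi,\xi')=h(\xi,\xi')+h(\xi',\xi)$, the form $\beta$ becomes
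\[
\bigl((a_1,b_1),(a_2,b_2)\bigr)\longmapsto a_1^\tp Hb_2+a_2^\tp Hb_1 .
\]

As $\pi-\ol\pi$ is invertible in $R$, condition (a) says that
$\CF=\CF'\oplus\CF''$ for direct summands $\CF',\CF''$ of the two copies of
$R^n$. Condition (b) then says that their ranks are $1$ and $n-1$. Condition
(d) says that $\CF''$ is contained in the annihilator of $\CF'$ under the
perfect pairing $a^\tp Hb$; by comparing ranks, it equals this annihilator.
Condition (c) follows from (d), because $\ol\varpi^{-1}\otimes1$ acts by a
scalar on each copy of $R^n$. Thus $\CF\mapsto\CF'$ identifies the generic
fiber with $\BP_F^{n-1}$.

If $\CF'=Rx$, then $\CF$ consists of the vectors whose coordinates satisfy
$u=cx$ for some $c\in R$ and $x^\tp H(u-dv)=0$. The last equation reads
$c\,Q(x)=d\,x^\tp Hv$. When $Q(x)$ is invertible, these conditions are
equivalent to $u=Zv$.
\end{proof}

\section{Pl\"ucker coordinates of the local models}\label{sec-plucker}

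We will use two standard facts about a graded ring $B$ and its Veronese
subrings $B^{(e)}=\bigoplus_r B_{er}$, for $e\geq1$. We have
$\Proj B\simeq\Proj B^{(e)}$, and $D_+(f)\simeq\Spec B^{(e)}/(f-1)$ for
$f\in B_e$. See \cite[2.4.7 and 2.2.5]{EGA}.

\subsection{The homogeneous coordinate ring}
Set
\[
B\coloneqq\CO_F[x,w]/(Q-\varpi w),\qquad \deg x_i=1,\quad\deg w=2.
\]
The polynomial $Q-\varpi w$ is monic in $x_{m+1}$, so $B$ is a free
$\CO_F$-module. Hence $B$ embeds in $B\otimes_{\CO_F}F=F[x]$, with $w$ mapping
to $Q/\varpi$.

\begin{prop}\label{prop-proj}
The homogeneous coordinate ring of $\RM_I^\loc$ in the Pl\"ucker embedding is
$B^\ev=B^{(2)}$. In particular, $\RM_I^\loc\simeq\Proj B$.
\end{prop}
\begin{proof}
Embed $\Gr(n,\Lambda_{\CO_F})$ as a closed subscheme of $\Proj\CO_F[p_\nu]$,
where the $p_\nu$ are the Pl\"ucker coordinates for the basis
\eqref{eq-basis}. Up to sign, the maximal minors of the matrix
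\eqref{eq-graph} are $1$ and the minors of $Z$ of all sizes. The minors of $Z$
of size at least two vanish, and $Z_{i,j^\vee}=d\eta_jx_ix_j/Q$. After
multiplying by $Q/\varpi$, we see that the embedding of $\Omega$ is given by
quadratic forms $g_\nu\in F[x]$, of which the non-zero ones are, up to sign,
\begin{equation}\label{eq-plucker}
w=\frac{Q}{\varpi}\qquad\text{and}\qquad
\frac{d\eta_j}{\varpi}\,x_ix_j\quad(1\leq i,j\leq n).
\end{equation}

By Lemma \ref{lem-units}, these forms lie in $B_2$, and their $\CO_F$-span
contains $w$ and all $x_ix_j$ with $j\neq m+1$. It also contains the one
remaining quadratic monomial, because
\begin{equation}\label{eq-middle}
x_{m+1}^2=\varpi w-\tau\sum_{i=1}^m x_ix_{i^\vee}.
\end{equation}
Since $w$ and the $x_ix_j$ generate the $\CO_F$-algebra $B^\ev$, the
homomorphism
\[
\varphi:\CO_F[p_\nu]\longrightarrow F[x],\qquad p_\nu\longmapsto g_\nu,
\]
has image $B^\ev$.

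The scheme $\RM_I^\loc$ is the scheme-theoretic closure of $\BP_F^{n-1}$, so it
is integral and $\Omega$ is dense in it. A homogeneous polynomial in the
$p_\nu$ therefore vanishes on $\RM_I^\loc$ if and only if it vanishes on
$\Omega$, that is, if and only if it lies in $\ker\varphi$. Hence the
homogeneous coordinate ring is $\CO_F[p_\nu]/\ker\varphi\simeq B^\ev$.
\end{proof}

If $I=\{0\}$, then $\varpi=\pi$ and $\tau=1$. If $I=\{m\}$, then $\varpi=1$
and $B=\CO_F[x]$. This proves Theorem \ref{thm-global}.

\subsection{An affine chart around the worst point}\label{subsec-chart}
Let $\RU_I^\loc\coloneqq D_+(w)\subset\RM_I^\loc$. Then
\begin{equation}\label{eq-chart}
\RU_I^\loc\simeq\Spec B^\ev/(w-1)=\Spec C^\ev,\qquad\text{where }
C\coloneqq\CO_F[x]/(Q-\varpi)
\end{equation}
is graded by the parity of the degree. By \eqref{eq-plucker}, this is the
locus in $\RM_I^\loc$ where $\CF$ is the graph $u=Zv$ of a matrix $Z$, and the
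entries of $Z$ are $Z_{i,j^\vee}=(d\eta_j/\varpi)x_ix_j\in C^\ev$.

The \emph{worst point} is the $k$-point $\CF_0\coloneqq\Pi\Lambda_k$ of the
Grassmannian, which is the graph of $Z=0$. It lies in $\RU_I^\loc$. For
$I=\{0\}$, it is given by $x=0$. For $I=\{m\}$, it is given by $x_{m+1}=1$ and
$x_i=0$ for $i\neq m+1$.

\section{Global results}\label{sec-global}

We now prove Theorem \ref{thm-main}. For both values of $I$, the scheme
$\RM_I^\loc=\Proj B$ is projective by definition, and it is flat because $B$
is free over $\CO_F$.

\subsection{The case $I=\{0\}$}
Here $Q=x_{m+1}^2+\sum_{i=1}^mx_ix_{i^\vee}$ and $B=\CO_F[x,w]/(Q-\pi w)$.

\begin{lemma}\label{lem-integral}
The special fiber of $\RM^\loc_{\{0\}}$ is geometrically integral.
\end{lemma}
\begin{proof}
The geometric special fiber is $\Proj\ol k[x,w]/(Q)$. Write $Q=x_nx_1+Q'$,
where $Q'\in\ol k[x_2,\ldots,x_{n-1}]$ is non-zero since it contains the term
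$x_{m+1}^2$. As a polynomial in $x_1$, the form $Q$ has degree one and coprime
coefficients. Hence it is irreducible, and $\ol k[x,w]/(Q)$ is a domain.
\end{proof}

\begin{lemma}\label{lem-smooth}
For $i\neq m+1$, we have $D_+(x_i)\simeq\BA^{n-1}_{\CO_F}$. The scheme
$\RM^\loc_{\{0\}}$ has relative dimension $n-1$, and it is smooth over $\CO_F$
away from $\CF_0$.
\end{lemma}
\begin{proof}
We have $D_+(x_i)=\Spec B/(x_i-1)$. Once $x_i=1$, the relation $Q=\pi w$
expresses $x_{i^\vee}$ as a polynomial in the remaining $n-1$ variables. This
proves the first assertion. The special fiber is irreducible and contains
$\BA_k^{n-1}$ as an open subscheme, so both fibers have dimension $n-1$.

These affine spaces and the generic fiber $\BP_F^{n-1}$ are open subschemes
which are smooth over $\CO_F$. At a point outside all of them, $\pi$ and the
$x_i$ with $i\neq m+1$ vanish, and then so does $x_{m+1}$ by
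\eqref{eq-middle}. The only such point is $\Proj k[w]=\{\CF_0\}$.
\end{proof}

In the next proof we use the same finite map to affine space as
\cite[\S4.2]{Yang}. The presentation \eqref{eq-chart} makes its flatness
immediate.

\begin{lemma}\label{lem-CM}
The scheme $\RM^\loc_{\{0\}}$ is Cohen-Macaulay, and its local ring at $\CF_0$
has dimension $n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-smooth}, it suffices to consider the chart $\Spec C^\ev$. As
$Q-\pi$ is monic of degree two in $x_{m+1}$, the ring $C$ is free over the
polynomial ring $\CO_F[x_i: i\neq m+1]$ with basis $1,x_{m+1}$. So $C$ is free
over the polynomial ring
\[
S\coloneqq\CO_F[x_i^2: i\neq m+1],
\]
with basis the square-free monomials in $x_1,\ldots,x_n$. Those of even degree
form an $S$-basis of $C^\ev$. A finite flat algebra over a regular ring is
Cohen-Macaulay \cite[Corollary to Theorem 23.3]{Matsumura}. Finally, a finite
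flat map preserves the dimensions of local rings, and $\CF_0$ lies over the
maximal ideal $(\pi,x_i^2: i\neq m+1)$ of $S$, which has height $n$.
\end{proof}

\begin{corollary}
The scheme $\RM^\loc_{\{0\}}$ is normal. It is not smooth over $\CO_F$ at
$\CF_0$.
\end{corollary}
\begin{proof}
By Lemmas \ref{lem-smooth} and \ref{lem-CM}, the scheme is Cohen-Macaulay, and
it is regular outside a point of codimension $n\geq3$. It thus satisfies
$(S_2)$ and $(R_1)$, and is normal by Serre's criterion
\cite[Theorem 23.8]{Matsumura}.

The special fiber of $\RU^\loc_{\{0\}}$ is the cone $\Spec(k[x]/(Q))^\ev$ with
vertex $\CF_0$. Its cotangent space at the vertex is the space of quadratic
forms modulo $Q$, whose dimension $\binom{n+1}{2}-1$ exceeds $n-1$.
\end{proof}

\subsection{The case $I=\{m\}$}
By Theorem \ref{thm-global}, we have $\RM^\loc_{\{m\}}\simeq\BP^{n-1}_{\CO_F}$.
This scheme is smooth of relative dimension $n-1$ and has geometrically
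integral fibers. The proof of Theorem \ref{thm-main} is complete. \qed

\section{Comparison with Yang's affine charts}\label{sec-comparison}

Let $Y$ be a $2m\times2m$ matrix of variables and $X$ a column of $2m$
variables. Put $\sigma(Y)\coloneqq\sum_{i=1}^mY_{i,2m+1-i}$. For symmetric $Y$,
this is half the sum of the anti-diagonal entries. We write $\wedge^2$ for the
collection of $2\times2$ minors of a matrix.

\begin{prop}\label{prop-charts}
Let $I=\{0\}$ or $\{m\}$. For all $a\in\tau\CO_F^\times$ and
$c\in\varpi\CO_F^\times$, we have
\[
\RU_I^\loc\simeq\Spec\frac{\CO_F[Y|X]}
{\bigl(\wedge^2(Y|X),\ Y-Y^\tp,\ (a\,\sigma(Y)-c)Y+XX^\tp\bigr)}.
\]
\end{prop}
\begin{proof}
Rescaling $x_1,\ldots,x_m$ and $w$ by units does not change $D_+(w)$, and it
allows us to replace $(\tau,\varpi)$ by $(a,c)$ in the presentation of $B$. As
in \eqref{eq-chart}, the coordinate ring of $\RU_I^\loc$ is then
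\begin{equation}\label{eq-rescaled}
\CO_F[x]^\ev\Big/\Bigl(x_{m+1}^2+a\sum_{i=1}^mx_ix_{i^\vee}-c\Bigr).
\end{equation}
Let $y\coloneqq(x_1,\ldots,x_m,x_{m+2},\ldots,x_n,x_{m+1})^\tp$, let $z$ be
another variable, and set
\[
W\coloneqq\begin{pmatrix}Y&X\\ X^\tp&z\end{pmatrix}.
\]
Then $W\mapsto yy^\tp$ induces the usual Veronese isomorphism
\[
\CO_F[Y,X,z]/(Y-Y^\tp,\ \wedge^2W)\simeq\CO_F[x]^\ev.
\]
Indeed, modulo these relations a product
$W_{i_1i_2}\cdots W_{i_{2r-1}i_{2r}}$ depends only on the multiset of its
indices. So the source is spanned by one element for each multiset of even
size, and these elements map bijectively to the monomial basis of the target.

Modulo $Y-Y^\tp$, the $2\times2$ minors of $W$ are those of $(Y|X)$ together
with the entries of $zY-XX^\tp$. The relation in \eqref{eq-rescaled} becomes
$z=c-a\,\sigma(Y)$. Eliminating $z$ gives the result.
\end{proof}

In the (R-U) case, let $\sqrt\theta$ denote the unit $1-2\pi/t$. The four
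charts of \cite[Theorem 1.3]{Yang} correspond to the following values of
$(a,c)$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
 &\text{(R-U)}&\text{(R-P)}\\ \hline
I=\{0\}&(\pi/\ol\pi,\ -\pi\sqrt\theta)&(1,\ \pi)\\
I=\{m\}&(2/t,\ -\sqrt\theta)&(0,\ 1)
\end{array}
\]
For $(a,c)=(0,1)$, the relations reduce to $Y=XX^\tp$, and the chart is
$\Spec\CO_F[X]$.

\begin{thebibliography}{99}

\bibitem{AGLR}
J.~Ansch\"utz, I.~Gleason, J.~Louren\c{c}o and T.~Richarz,
\emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem{Arzdorf}
K.~Arzdorf, \emph{On local models with special parahoric level structure},
Michigan Math. J. \textbf{58} (2009), 683--710.

\bibitem{CL}
R.~Cass and J.~Louren\c{c}o, \emph{Mod $p$ sheaves on Witt flags},
arXiv:2503.01796.

\bibitem{FHLR}
N.~Fakhruddin, T.~Haines, J.~Louren\c{c}o and T.~Richarz,
\emph{Singularities of local models}, arXiv:2208.12072.

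\bibitem{GL}
I.~Gleason and J.~Louren\c{c}o, \emph{Tubular neighborhoods of local models},
Duke Math. J. \textbf{173} (2024), 723--743.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. II},
Publ. Math. IH\'ES \textbf{8} (1961).

\bibitem{HSY}
X.~He, F.~Schremmer and Q.~Yu, \emph{Cohen-Macaulayness of local models via
shellability of the admissible set}, arXiv:2603.05875.

\bibitem{Kramer}
N.~Kr\"amer, \emph{Local models for ramified unitary groups},
Abh. Math. Sem. Univ. Hamburg \textbf{73} (2003), 67--80.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math.
\textbf{8}, Cambridge University Press, 1986.

\bibitem{Pappas}
G.~Pappas, \emph{On the arithmetic moduli schemes of PEL Shimura varieties},
J. Algebraic Geom. \textbf{9} (2000), 577--605.

\bibitem{PR}
G.~Pappas and M.~Rapoport, \emph{Local models in the ramified case. III.
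Unitary groups}, J. Inst. Math. Jussieu \textbf{8} (2009), 507--564.

\bibitem{PZ}
G.~Pappas and X.~Zhu, \emph{Local models of Shimura varieties and a conjecture
of Kottwitz}, Invent. Math. \textbf{194} (2013), 147--254.

\bibitem{Pinkham}
H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action},
Ast\'erisque \textbf{20} (1974).

\bibitem{RZ}
M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups},
Ann. of Math. Stud. \textbf{141}, Princeton University Press, 1996.

\bibitem{SW}
P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry},
Ann. of Math. Stud. \textbf{207}, Princeton University Press, 2020.

\bibitem{Smithling}
B.~Smithling, \emph{On the moduli description of local models for ramified
unitary groups}, Int. Math. Res. Not. (2015), no.~24, 13493--13532.

\bibitem{Yang}
J.~Yang, \emph{Wildly ramified unitary local models for special parahorics.
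The odd dimensional case}, arXiv:2406.16774.

\end{thebibliography}

\end{document}
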